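\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\Sp{{\mathbb S}^2}
\def\Si{\Sigma}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\Om{\Omega}
\def\ve{\varepsilon}
\def\pl{{+}}
\def\mi{{-}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemm}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{rema}[theor]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}

\title{A short construction of colliding homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\'\i az and Santoro described an arc of diffeomorphisms along which the
homoclinic classes of two saddles of different indices are first disjoint, then
meet at a single saddle-node, and finally coincide. We give a short proof of
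their theorem. Our example is a skew product over a horseshoe in which each
length of passage near the saddle-node has its own free parameter. The density of
homoclinic points comes from the choice of these parameters, so neither
distortion estimates nor expanding return maps are needed.
\end{abstract}

\section*{Introduction}

This paper gives a short proof of the theorem of D\'\i az and Santoro, \cite{DS},
on the collision of two nontrivial homoclinic classes at a saddle-node. The
interest of that result comes from $C^1$-generic dynamics: by \cite{Ar} and
\cite{CMP}, two homoclinic classes of a generic diffeomorphism that share a point
are the same set. The theorem exhibits one way in which this fails outside the
generic setting.

We first fix the terminology, which is that of \cite{DS}. Let $f$ be a
diffeomorphism of a closed manifold, with non-wandering set $\Om(f)$. The
{\em index\/} of a saddle $P$ is the dimension of its unstable manifold, and its
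{\em homoclinic class\/} $H(P,f)$ is the closure of the set of its transverse
homoclinic points. A {\em saddle-node\/} is a fixed point having $1$ as a simple
eigenvalue and no other eigenvalue of modulus one. The {\em maximal invariant
set\/} in $W$ is $\bigcap_{n\in\ZZ}f^n(W)$, and a compact set is {\em locally
maximal\/} if it is the maximal invariant set in one of its neighborhoods. An
invariant set is {\em transitive\/} if it is the closure of a forward orbit, as
homoclinic classes always are. A transitive set is {\em saturated\/} if every
transitive set meeting it lies inside it.

\begin{maintheorem}
\label{t.main}
On $M=\Sp\times{\mathbb S}^1$ there are an open set $W$ and a smooth arc of
diffeomorphisms $(g_s)_{s\in[-1,1]}$, all having hyperbolic fixed points $P$ and
$Q$ of indices $1$ and $2$, with the following properties. Let $\La_s$ be the
maximal invariant set of $g_s$ in $W$.
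\begin{enumerate}
\item If $s<0$, the classes $H(P,g_s)$ and $H(Q,g_s)$ are disjoint, locally
maximal and non-hyperbolic, and their union is $\La_s\cap\Om(g_s)$.
\item The classes $H(P,g_0)$ and $H(Q,g_0)$ are locally maximal, their union is
$\La_0$, and their intersection is a single saddle-node $S$.
\item If $s>0$, then $\La_s=H(P,g_s)=H(Q,g_s)$.
\end{enumerate}
\end{maintheorem}

As in \cite{DS}, each class contains saddles of both indices, and the same
example gives:

\begin{maintheorem}
\label{t.saturated}
No saturated transitive set of $g_0$ contains $H(P,g_0)$ or $H(Q,g_0)$. In
particular, neither class is saturated.
\end{maintheorem}

The proof in \cite{DS} unfolds two heterodimensional cycles through a common
saddle-node. Its main task is to show that certain invariant manifolds are dense
in the central direction. This is done with several expanding return maps,
bounded distortion, and multi-indexed sequences of homoclinic points in the style
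of \cite{D}. We keep the idea of two cycles through one saddle-node, and the
reduction to one-dimensional maps, but we build the density into the example.

Let us describe how. In our model (Section~\ref{s.model}) an orbit has an
itinerary in the symbols $\pl,0,\mi$ and a {\em height\/} at each time. For $s=0$,
bounded orbits have heights in $[-1,1]$, and passing to or from the symbol $0$
lowers the height by one unit. An orbit leaving $P$, at height $1$, can therefore
visit $S$, at height $0$, and come back at height $-1$, with nothing to spare. We
add a small reward $\ve_n$ when the visit lasts $n$ iterates and the orbit returns
to the side it came from, and a small penalty when it changes sides. The penalty
separates the two classes. The rewards can be chosen one at a time, and we use the
$n$-th one to put a homoclinic point in the $n$-th interval of a countable basis
(Section~\ref{s.onedim}). The classes are then identified directly, in
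Section~\ref{s.before} for $s\le0$ and in Section~\ref{s.collapse} for $s>0$.

Skew products over a horseshoe with circle fibers, and the use of dense orbits of
the fiber maps to obtain transitivity, are well established; see \cite{GI}.
Collisions of hyperbolic classes are studied in \cite{DR}. The closest later work
is \cite{DGR}, on skew products with concave interval maps, where two classes may
coincide or meet in one parabolic orbit. That paper also describes isolated
heteroclinic orbits which lie in the maximal invariant set and in neither class,
and notes that they are generically absent. Our Lemma~\ref{l.choice}(b) is a
condition of that kind.

Our arc differs from that of \cite{DS} in two features that are not part of the
statements. It is not a generic unfolding of $S$: the explosion comes from
removing an invariant barrier at infinite height. Moreover, $W$ is not a level of
a filtration. Section~\ref{ss.W} shows that the latter is unavoidable when both
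classes are disconnected, if the equalities in Theorem~\ref{t.main} are to hold
exactly.

\section{Skew products over a horseshoe: a model family}
\label{s.model}

In this section we define a family $(G_s)$ that depends on a sequence of small
numbers $\ve_n$. The arc $(g_s)$ will be conjugate to it. A compact invariant set
is called {\em chain transitive\/} if any two of its points are joined by
arbitrarily fine pseudo-orbits inside it.

\medskip\noindent{\bf The base.}
Let $\sigma\colon\Sp\to\Sp$ be a smooth horseshoe map, \cite{Sm}, with three legs
on which it is affine with rates $1/10$ and $10$. In a suitable chart its
horseshoe is
$$
\Si=C\times C,\qquad
C=\Big\{\sum_{k\ge1}a_k10^{-k}\colon a_k\in\{-1,0,1\}\Big\}.
$$
We identify $\sigma|_\Si$ with the shift on $\{-1,0,1\}^\ZZ$ and write $\pl,\mi$
for the symbols $1,-1$. We use two properties.
\begin{description}
\item[(B1)] $\Si$ is hyperbolic and locally maximal, and it contains every chain
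transitive set of $\sigma$ that meets it.
\item[(B2)] There is a smooth flow $\tau_t$ on $\Sp$ with
$\tau_t(\Si)\cap\Si=\emptyset$ for all small $t>0$.
\end{description}
The first is standard: outside $\Si$, the chain recurrent set consists of finitely
many sinks and sources. For the second, let $\tau_t$ be the translation by
$t\,(1,3)$ near $\Si$. A nonzero element of $C-C$ has modulus in some interval
$10^{-k}[7/9,20/9]$, so its triple has modulus in $10^{-k}[21/9,60/9]$ and is not
in $C-C$.

\medskip\noindent{\bf The fiber maps.}
The fiber is the projective line $\TT=\RR\cup\{\infty\}$, on which the
translations and the fields $\partial_y$ and $y^2\partial_y$ are smooth. Fix a
smooth $\psi\colon\RR\to[0,1]$ that vanishes exactly on $(-\infty,0]$ and equals
$1$ on $[1,\infty)$. Put $r=r(s)=\psi(-s)/4$, so that $r>0$ exactly when $s<0$. Let
$h_s$ and $\phi_s$ be the time-one maps of
$$
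X_s=\Big(\frac{1-y^2}{1+y^2}-\psi(s)\,\psi(y^2-1)\,y^2\Big)\partial_y,
\qquad
Y_s=-\big(\psi(|y|-r)+\psi(r^2-y^2)\big)\,\partial_y .
$$
The following properties are read off from these fields.
\begin{description}
\item[(F1)] $h_s$ has a hyperbolic sink at $1$ and a hyperbolic source at $-1$. Its
restriction $h$ to $[-1,1]$ does not depend on $s$. The basin $B_s$ of $1$ is
$(-1,+\infty)$ if $s\le0$, and $\TT\setminus\{-1\}$ if $s>0$.
\item[(F2)] $\phi_s$ fixes $\pm r$, with derivative $1$, and $\phi_s(y)<y$ for all
other real $y$. Moreover, $\phi_s(r+u)=r+\phi_0(u)$ for $u\ge0$.
\item[(F3)] The map $y\mapsto-y$ conjugates $h_s$ and $\phi_s$ to their inverses.
\end{description}
Take a smooth $\alpha\colon\Sp\to[0,1]$ with $\alpha(\xi)=|\xi_0|$ on $\Si$, and let
$f_x$ be the time-one map of $\alpha(x)X_s+(1-\alpha(x))Y_s$. For $\xi\in\Si$, the
map $f_\xi$ is $h_s$ if $\xi_0\ne0$ and $\phi_s$ if $\xi_0=0$.

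\medskip\noindent{\bf Rewards and penalties.}
For $\xi\in\Si$ and $n\ge0$, let
$$
\chi_n(\xi)=
\begin{cases}
1&\text{if $n\ge1$ and $\xi_0\dots\xi_{n+1}=\pl0^n\pl$,}\\
-1&\text{if $\xi_0\dots\xi_{n+1}$ is $\pl0^n\mi$ or $\mi0^n\pl$,}\\
0&\text{otherwise.}
\end{cases}
$$
Write $\xi^*_k=-\xi_{1-k}$. Given numbers $\ve_n>0$, define
$$
c_s(\xi)=-|\xi_0-\xi_1|+r\,(\xi_0-\xi_1)
+\sum_{n\ge0}\ve_n\big(\chi_n(\xi)+\chi_n(\xi^*)\big).
$$
In words, the series adds $\ve_n$ at the first step of $\pl0^n\pl$ and at the last
step of $\mi0^n\mi$, for $n\ge1$. It subtracts $\ve_n$ at both the first and the
last step of $\pl0^n\mi$ and of $\mi0^n\pl$. Note that $c_s(\xi^*)=c_s(\xi)$.

Each term of $c_s$ is locally constant on $\Si$, so it extends smoothly to $\Sp$.
Choose $\delta_n\in(0,2^{-n-3})$ so small that the extended series converges in
$C^\infty$ whenever $\ve_n\in(0,\delta_n)$ for all $n$. On $\Si$ we have $c_s=0$
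where $\xi_0=\xi_1$, and $c_s<-1/2$ elsewhere. After multiplying by a cut-off
function, we may thus assume that $c_s\le0$ on all of $\Sp$. The model family is
$$
G_s\colon\Sp\times\TT\to\Sp\times\TT,\qquad
G_s(x,y)=\big(\sigma(x),\,f_x(y)+c_s(x)\big).
$$
We call $\xi$ the {\em itinerary\/} of $(\xi,y)\in\Si\times\TT$. The second
coordinate of $G_s^k(\xi,y)$ is its {\em height\/} at time $k$, denoted $y_k$.

The derivative of $G_s$ is block triangular. Hence $P=(\pl^\ZZ,1)$ is a saddle of
index $1$, the points $Q=(\mi^\ZZ,-1)$ and $P'=(\pl^\ZZ,-1)$ are saddles of index
$2$, and $S_\pm=(0^\ZZ,\pm r)$ are saddle-nodes. For $s=0$ the last two are the same
point $S$.

\begin{rema}
{\rm The point $S$ attracts on one side of its fiber and repels on the other, but
$\phi_0$ is infinitely tangent to the identity there. Our proofs only require
$\psi$ to be $C^1$. One may therefore take $\psi$ smooth on $(0,\infty)$ and equal
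to $t^2$ for small $t>0$. The arc is then $C^1$, the map $g_0$ is still smooth, and
$S$ is a quadratic saddle-node: $\phi_0(y)=y/(1+y)$ near $0$.}
\end{rema}

A symmetry will allow us to study only the class of $P$.

\begin{lemm}
\label{l.symmetry}
All homoclinic points of $P$ and $Q$ lie in $\Si\times\TT$ and are transverse. Let
$\bar\xi_k=-\xi_{-k}$ and $R(\xi,y)=(\bar\xi,-f_\xi(y))$. Then $R$ is an involution
of $\Si\times\TT$ conjugating $G_s$ to its inverse, and $R(H(P,G_s))=H(Q,G_s)$.
\end{lemm}

\begin{demo}
The closure of a homoclinic orbit is chain transitive, so it projects into $\Si$
by (B1). The manifold $W^s(P)$ is open in $W^s(\pl^\ZZ,\sigma)\times\TT$, while
$W^u(P)$ is a curve over $W^u(\pl^\ZZ,\sigma)$ that is nowhere tangent to the
fibers. Transversality thus follows from the hyperbolicity of $\Si$. For $Q$,
apply this argument to $G_s^{-1}$.

By (F3), $R$ is an involution and $G_sR(\xi,y)=(\sigma\bar\xi,\,c_s(\bar\xi)-y)$.
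The latter map is also an involution, because $c_s(\xi^*)=c_s(\xi)$. Hence
$RG_sR=G_s^{-1}$. Finally, $R(P)=Q$.
\end{demo}

For $s\le0$, let $\Ga_s$ be the set of points of $\Si\times\RR$ whose sequence of
heights is bounded.

\begin{lemm}
\label{l.escape}
Let $s\le0$.
\begin{enumerate}
\item[(a)] The set $\Sp\times\{\infty\}$ is invariant. For every real $t$ with
$|t|>1$, the set $\Sp\times(-\infty,t]$ is mapped into its interior.
\item[(b)] $\Ga_s$ is contained in $\Si\times[-1,1]$. It is compact, locally
maximal and $R$-invariant.
\item[(c)] Each point of $\Ga_s\cap\Om(G_s)$ lies in a chain transitive subset of
$\Ga_s$.
\end{enumerate}
\end{lemm}

\begin{demo}
The fields $X_s$ and $Y_s$ vanish at $\infty$ and are negative for
$1<|y|<\infty$. Since $c_s\le0$, this gives (a). By (a), the largest and the
smallest height on a compact invariant subset of $\Sp\times\RR$ belong to
$[-1,1]$. So $\Ga_s$ is the maximal invariant set in $\Si\times[-1,1]$, and also in
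$U\times(-2,2)$ for any small neighborhood $U$ of $\Si$. As $R$ preserves bounded
orbits, (b) follows.

Given $z\in\Ga_s\cap\Om(G_s)$, take orbit segments of positive length whose two
ends tend to $z$. By (a), all but finitely many of them stay in
$\Sp\times[-2,2]$. A Hausdorff limit of these segments is a chain transitive set
containing $z$. It projects into $\Si$ by (B1), so it lies in $\Ga_s$.
\end{demo}

\section{One-dimensional dynamics and homoclinic points}
\label{s.onedim}

We now choose the numbers $\ve_n$. Let $w=w_0\dots w_m$ be a word with
$w_0,w_m\ne0$. Over a sequence starting with $w$, the first $m$ fiber maps of $G_s$
depend only on $w$. Denote their composition by $f^s_w$. Thus
$f^s_{\pl\pl}=h_s$ and, for $n\ge1$,
$$
f^s_{\pl0^n\pl}(y)=\phi_s^n\big(h_s(y)-1+r+\ve_n\big)-1-r .
$$
If $y\in[-1,1]$, this number is smaller than $1$, and (F2) gives
\begin{equation}
\label{e.indep}
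f^s_{\pl0^n\pl}(y)\ge-1
\iff h(y)-1+\ve_n\ge0
\ \Longrightarrow\
f^s_{\pl0^n\pl}(y)=\phi_0^n\big(h(y)-1+\ve_n\big)-1 .
\end{equation}
The last expression does not involve $s$. Let $\mathcal W$ be the set of words that
begin and end with $\pl$, and let $D_s=\{f^s_w(1)\colon w\in\mathcal W\}$. This set
contains $1$ and is mapped into itself by every $f^s_w$, $w\in\mathcal W$.

\begin{lemm}
\label{l.choice}
The numbers $\ve_n\in(0,\delta_n)$ can be chosen so that:
\begin{enumerate}
\item[(a)] for every $s$, the closure of $D_s$ contains $[-1,1]$;
\item[(b)] for every $s\le0$ and every $w\in\mathcal W$ without the symbol $\mi$, one
has $f^s_w(1)\ne-1$.
\end{enumerate}
\end{lemm}

\begin{demo}
Take any $\ve_0\in(0,\delta_0)$, and let $(J_n)_{n\ge1}$ be a basis of open
intervals of $(-1,1)$. Suppose that $\ve_1,\dots,\ve_{n-1}$ have been chosen. By
(\ref{e.indep}), $f^s_{\pl0^n\pl}(1)=\phi_0^n(\ve_n)-1$. As $\ve_n$ ranges over
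$(0,\delta_n)$, this point sweeps out an interval with left endpoint $-1$. The
intervals $h^{-k}(J_n)$ converge to $-1$, so there are $k$ and an open interval of
values of $\ve_n$ for which $h^k(\phi_0^n(\ve_n)-1)\in J_n$. Any of these values
makes $D_s$ meet $J_n$ for all $s$.

If $w$ is as in (b) and its longest block of zeros has length $n$, then $f^0_w(1)$
is a strictly increasing function of $\ve_n$. It equals $-1$ for at most one
value. We pick $\ve_n$ in the above interval and outside these countably many
values. This gives (a), and also (b) for $s=0$, the case of words without zeros
being trivial.

Finally, suppose that $f^s_w(1)=-1$ for some $s<0$. By Lemma~\ref{l.escape}(a), all
the intermediate heights lie in $[-1,1]$. Then (\ref{e.indep}) gives
$f^0_w(1)=f^s_w(1)=-1$, which has been excluded.
\end{demo}

From now on the $\ve_n$ are fixed. The next criterion applies to all $s$.

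\begin{lemm}
\label{l.criterion}
Let $(\xi,y)\in\Si\times\TT$. Suppose that there are arbitrarily large $i$ and $j$
such that $w=\xi_{-i}\dots\xi_j$ belongs to $\mathcal W$ and $y_{-i}$ lies in the
closure of $\{d\in D_s\colon f^s_w(d)\in B_s\}$. Then $(\xi,y)\in H(P,G_s)$.
\end{lemm}

\begin{demo}
Take $d=f^s_u(1)$ in that set, with $u\in\mathcal W$. Form an itinerary by placing
$w$ at the positions $-i,\dots,j$, placing $u$ so that it ends at the position
$-i$, and filling all other positions with $\pl$. Consider the orbit with this
itinerary that has height $1$ at the beginning of $u$. Its earlier heights all
equal $1$, and its height at time $j$ is $f^s_w(d)\in B_s$. So it is homoclinic to
$P$. Its height at time $0$ is the image of $d$ under the same homeomorphism that
takes $y_{-i}$ to $y$. Taking first $i,j$ large and then $d$ close to $y_{-i}$, we
obtain homoclinic points arbitrarily close to $(\xi,y)$.
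\end{demo}

\section{Homoclinic classes before and at the collision}
\label{s.before}

Throughout this section $s\le0$. Let $A_s$ be the set of points of $\Ga_s$ whose
itinerary does not contain $\mi$ and whose heights satisfy $y_k\ge r$ whenever
$\xi_k=0$. It is compact and invariant, and it contains $P$, $P'$ and $S_+$.

\begin{theor}
\label{t.before}
For $s\le0$ we have $H(P,G_s)=A_s$ and $H(Q,G_s)=R(A_s)$, and both sets are locally
maximal. For $s=0$ their union is $\Ga_0$ and their intersection is $\{S\}$. For
$s<0$ they are disjoint and their union is $\Ga_s\cap\Om(G_s)$.
\end{theor}

\subsection{The maximal invariant set}

We first prove the assertions about the sets $A_s$ and $R(A_s)$. Orbits in $\Ga_s$
obey two rules.
\begin{description}
\item[(R1)] No word $\mi0^n\pl$ occurs in the itinerary. If $s=0$, no word
$\pl0^n\mi$ occurs either.
\item[(R2)] If $\xi_k=0$ and $y_k<r$, then either the next nonzero symbol is $\mi$,
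or all later symbols are $0$, $r>0$, and the heights tend to $-r$.
\end{description}
For (R1), let $w=a0^nb$ with $a=-b=\pm1$. The steps of $w$ add a total of
$-2+2ar-2\ve_n$ to the height, while $h_s(y)\le1$ for $y\le1$ and $\phi_s(y)\le y$.
So $f^s_w(y)<-1+2ar$ for $y\le1$, and $w$ can only occur if $ar>0$. For (R2), note
that the heights do not increase along the block of zeros. A step from $0$ to $\pl$
would then lead to a height smaller than $r-1-r=-1$. If the block never ends, the
heights converge to a fixed point of $\phi_s$ smaller than $r$.

We also use the following observation. Since $\Ga_s$ is locally maximal, so is any
compact set that is the maximal invariant set in a relatively open subset of
$\Ga_s$.

\medskip\noindent{\bf The case $s=0$.}
By (R2), $A_0$ is the maximal invariant set in $\Ga_0\cap\{\xi_0\ne\mi\}$. By
symmetry, $R(A_0)$ is the one in $\Ga_0\cap\{\xi_0\ne\pl\}$. So both are locally
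maximal. By (R1), no itinerary in $\Ga_0$ contains both $\pl$ and $\mi$, hence
$\Ga_0=A_0\cup R(A_0)$. A point of $A_0\cap R(A_0)$ has itinerary $0^\ZZ$. The only
bounded orbit of $\phi_0$ is $\{0\}$, so this point is $S$.

\medskip\noindent{\bf The case $s<0$.}
Consider the relatively open set
$$
V=\{(\xi,y)\in\Ga_s\colon\ \xi_0=\mi,\ \text{ or }\ \xi_0=0\text{ and }y<0\},
$$
and the compact set $V'$ defined in the same way with $y\le0$. Then
$G_s(V')\subset V$. Indeed, by (R1) and (R2), a point of $V'$ has $\xi_1\ne\pl$. If
$\xi_1=0$, its next height is at most $-r$ when $\xi_0=\mi$, and at most
$\phi_s(0)<0$ when $\xi_0=0$.

By (R2), an orbit of $\Ga_s$ that avoids $V$ lies in $A_s$, and clearly $A_s$
avoids $V'$. So $A_s$ is the maximal invariant set in $\Ga_s\setminus V'$. By
(F2), $R(V)\cap V=\emptyset$ and $R(A_s)\subset V$, so $R(A_s)$ is the maximal
invariant set in $V$. Thus the two sets are disjoint and locally maximal.

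As $G_s(V')\subset V$, sufficiently fine pseudo-orbits in $\Ga_s$ cannot leave $V$.
A chain transitive subset of $\Ga_s$ therefore either avoids $V$ or is contained
in it (this is the attractor--repeller argument of \cite{C}).
Lemma~\ref{l.escape}(c) now gives $\Ga_s\cap\Om(G_s)\subset A_s\cup R(A_s)$.

\subsection{Homoclinic classes: end of the proof of Theorem~\ref{t.before}}

By Lemma~\ref{l.symmetry}, and because homoclinic classes are non-wandering, it
only remains to see that $H(P,G_s)=A_s$.

A homoclinic orbit of $P$ lies in $\Ga_s$. If $s=0$, its itinerary contains $\pl$
and hence not $\mi$. If $s<0$, it cannot enter $V$, since it converges to
$P\notin V'$. In both cases it lies in $A_s$, so $H(P,G_s)\subset A_s$.

For the converse, take $(\xi,y)\in A_s$. There are two cases.

\medskip\noindent{\bf Case (i): $\pl$ occurs infinitely often in both directions.}
Let $w=\xi_{-i}\dots\xi_j\in\mathcal W$. Then $y_{-i}\in[-1,1]$ and
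$f^s_w(y_{-i})\ge-1$. If $y_{-i}<1$, Lemma~\ref{l.choice}(a) gives points
$d\in D_s$ tending to $y_{-i}$ from above, and they satisfy $f^s_w(d)>-1$. If
$y_{-i}=1$, then $d=1$ satisfies $f^s_w(d)>-1$ by Lemma~\ref{l.choice}(b). So
Lemma~\ref{l.criterion} applies.

\medskip\noindent{\bf Case (ii): $\xi$ begins or ends with infinitely many zeros.}
Suppose that $\xi$ begins in this way. Backward $\phi_s$-orbits above $r$ are
unbounded, so the heights on the initial block equal $r$. Either the point is
$S_+$, or its orbit reaches the symbol $\pl$ at height $-1$. A later step from $\pl$
to $0$ would take it below $-1$, so the itinerary is $0^\infty\pl^\infty$, with
heights $r$ and then $-1$.

Suppose instead that $\pl$ occurs infinitely often in the past, and for the last
time at $k$. Then $y_{k+1}=h(y_k)-1+r\ge r$ forces $y_k=1$. The maps
$f^s_{\pl0^n\pl}$, $n\ge1$, send $[-1,1]$ below $1$, and $h^{-1}(1)=1$. So the
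itinerary is $\pl^\infty0^\infty$, with heights $1$ and then $r$.

Thus only three orbits fall under this case. Consider the homoclinic orbit of $P$
with itinerary $\pl^\infty0^n\pl^\infty$. Its heights equal $1$ on the first block,
lie in $[r,r+\ve_n]$ on the zeros, and are
$h^k(\phi_0^n(\ve_n)-1)$, $k\ge0$, on the last block. As $n\to\infty$, these orbits
accumulate on all three. This completes the proof of Theorem~\ref{t.before}.
\hfill$\Box$

\section{Collision, explosion and collapse}
\label{s.collapse}

\subsection{Dynamics after the collision}

For $s>0$ the map $h_s$ no longer fixes $\infty$, so heights that fall below $-1$
can return from above.

\begin{theor}
\label{t.after}
For every $s>0$, $H(P,G_s)=H(Q,G_s)=\Si\times\TT$.
\end{theor}

\begin{demo}
The closure of $D_s$ contains $[-1,1]$, and hence also $f^s_{\pl0\pl}([-1,1])$. By
(\ref{e.indep}), $f^s_{\pl0\pl}(-1)<-1<f^s_{\pl0\pl}(1)$, so this image is a
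neighborhood of $-1$. Its forward $h_s$-iterates cover $\TT\setminus\{1\}$.
Therefore $D_s$ is dense in $\TT$. As $B_s$ omits only one point,
Lemma~\ref{l.criterion} applies to every $(\xi,y)$ for which $\pl$ occurs
infinitely often in both directions. Such points are dense in $\Si\times\TT$, and
Lemma~\ref{l.symmetry} finishes the proof.
\end{demo}

\subsection{End of the proof of Theorem~\ref{t.main}}

We need a single open set that isolates $\Ga_s$ for $s\le0$ and the whole class for
$s>0$. To get it, we move the new part of the class slightly to one side.

Take open neighborhoods $U,U'$ of $\Si$ such that $\overline U\subset U'$ and $\Si$
is the maximal invariant set of $\sigma$ in $U'$. By (B2), there is $\delta>0$ such
that $\tau_t(\Si)\subset U\setminus\Si$ and $\tau_{-t}(U)\subset U'$ for
$0<t\le\delta$. Define
$$
W=(U\times\TT)\setminus\big(\Si\times(\TT\setminus(-2,2))\big),
$$
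$$
\Theta_s(x,y)=\big(\tau_{\delta\psi(s)\psi(y^2-1)}(x),\,y\big),
\qquad
g_s=\Theta_s\circ G_s\circ\Theta_s^{-1},
$$
where $\psi(\infty)=1$. Every $\Theta_s$ fixes $P$ and $Q$.

For $s\le0$ we have $g_s=G_s$, and $\La_s=\Ga_s$ by Lemma~\ref{l.escape}(b). So
Theorem~\ref{t.before} gives items 1 and 2. The classes are non-hyperbolic because
they contain the saddle-nodes $S_+$ and $S_-=R(S_+)$. They also contain saddles of
both indices: $P$ and $P'$, and their images under $R$.

For $s>0$, the choice of $\delta$ gives
$\Si\times\TT\subset\Theta_s^{-1}(W)\subset U'\times\TT$. Hence
$\La_s=\Theta_s(\Si\times\TT)$, and Theorem~\ref{t.after} gives item 3.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{t.saturated}}

The two classes of $g_0$ are transitive and share the point $S$. So a saturated
transitive set $T$ containing one of them contains both. Let $z$ be a point whose
forward orbit is dense in $T$. Since $T$ is invariant, $z$ is recurrent and $T$ is
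chain transitive, so $T\subset\Si\times\TT$ by (B1). The height of $z$ is finite,
because $P\in T$. By Lemma~\ref{l.escape}(a), no point with $1<|y|<\infty$ is
recurrent, and thus $z\in\Ga_0=A_0\cup R(A_0)$. Then $T$ lies in one of these two
sets. This is impossible, as neither contains both $P$ and $Q$.
\hfill$\Box$

\subsection{On the choice of the set $W$}
\label{ss.W}

This section is not used in the proofs above. It explains why we did not take $W$
to be a level of a filtration. For such a level, the maximal invariant sets in $W$
and in $\overline W$ coincide.

\begin{prop}
Suppose that a $C^1$-continuous arc $(g_s)$ satisfies items 2 and 3 of
Theorem~\ref{t.main} for small $s\ge0$, and that $\La_0$ is also the maximal
invariant set of $g_0$ in $\overline W$. Then $H(P,g_0)$ or $H(Q,g_0)$ is connected.
\end{prop}

\begin{demo}
Otherwise each class has a nonempty, relatively open and closed subset that misses
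$S$. These two subsets are open and closed in $\La_0$. Write them as
$\La_0\cap U_P$ and $\La_0\cap U_Q$, where $U_P$ and $U_Q$ are open sets whose
boundaries miss $\La_0$. By the hypothesis on $\overline W$, there is $s_0>0$ such
that, on $[0,s_0]$, the set $\La_s$ varies upper semicontinuously and misses both
boundaries. Hence
$$
E_n=\{s\in[0,s_0]\colon\ \La_s\cap U_P\cap g_s^{-n}(U_Q)\ne\emptyset\}
$$
is closed. It is also open in $[0,s_0]$, since transverse homoclinic points of $P$
and $Q$ are dense in $\La_s$ and persist. As $0\notin E_n$, every $E_n$ is empty. But
for small $s>0$ the transitive set $\La_s$ meets both $U_P$ and $U_Q$, again by
persistence, so $s$ belongs to some $E_n$.
\end{demo}

In the model of \cite{DS} both classes are disconnected: the neighborhood of each
cycle has a small component around a heteroclinic point, which cuts out a proper
open and closed part of the class. So in that model the equalities of items 2 and
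3 cannot both hold literally for a level of a filtration. This is our reason for
replacing the model instead of shortening its analysis.

\end{document}
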